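\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\by}{\mathbf y}
\newcommand{\bff}{\mathbf f}
\newcommand{\bpsi}{\boldsymbol\psi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[States of the perturbed Hill operator]
{States of the perturbed Hill operator: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-d^2/dx^2+p+q$ act on the line, with $p$ periodic and $q$ compactly
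supported. We give short proofs of Korotyaev's results on the states of $H$:
1) a logarithmic domain contains no resonances, 2) every open gap beyond an
explicit threshold carries exactly two states, with explicit asymptotics,
3) the number of resonances in a large disk is asymptotically proportional to
its radius. The main tools are a flux identity and two $2\times2$ matrices.
We obtain a larger forbidden domain and a lower threshold, and we correct a
sign in the asymptotics.
\end{abstract}

\maketitle

\section{Introduction}

Let $p\in L^1(0,1)$ be real and extended with period $1$, and let
$q\in L^1(\R)$ be real and vanish outside $[0,t]$, $t>0$. We study the operators
$$
H_0=-\frac{d^2}{dx^2}+p,\qquad H=H_0+q\qquad\text{in } L^2(\R).
$$
The spectrum of $H_0$ is normalized to begin at $0$. Its gaps, possibly empty,
are $\gamma_n=(E_n^-,E_n^+)$, $n\ge1$. Let $\vt(x,z),\vp(x,z)$ solve
\begin{equation}\label{eq0}
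-y''+py=z^2y
\end{equation}
with $\vt=\vp'=1$ and $\vt'=\vp=0$ at $x=0$. Put
$\Delta(z)=\frac12(\vt(1,z)+\vp'(1,z))$. A prime stands for $\partial_x$ and
a dot for $\partial_z$.

We keep the notation of \cite{K}. Set $e_n^\pm=-e_{-n}^\mp=\sqrt{E_n^\pm}$,
$e_0^\pm=0$, and
$$
g_n=(e_n^-,e_n^+),\qquad
\sigma_M=\R\setminus\bigcup_{n}[e_n^-,e_n^+],\qquad
\cZ=\C\setminus\bigcup_{n}\overline{g_n}.
$$
An open gap has two rims $g_n^\pm=g_n\pm i0$. Together with the endpoints they
form a circle $g_n^c$. The Riemann surface $\cM$ arises from $\cZ$ when each
rim point $z\pm i0$ is glued to $-z\pm i0$, so it is enough to consider gaps
with $n\ge1$. At an endpoint $\zeta$ of an open gap the local coordinate is
$\sqrt{z-\zeta}$. With the quasimomentum $k=\arccos\Delta$ (see Section 2), put
$$
\xi(z)=2i\sin k(z)\,D(z),\qquad D(z)=\det\big(I+q(H_0-z^2)^{-1}\big),
\qquad z\in\C_+ .
$$
Theorem \ref{T1} i) continues $\xi$ to $\cM$.

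\medskip\noindent{\bf Definition.}
The {\it states} of $H$ are the zeros of $\xi$ on $\cM$, apart from the closed
gaps $e_n^-=e_n^+$, $n\ne0$. Multiplicities are measured in the local
coordinate. States on $g_n^+$ or $i\R_+$ are {\it bound states}. States on
$g_n^-$ or in $\C_-$ are {\it resonances}, and those on $g_n^-$ or $i\R_-$ are
also called {\it antibound states}. States at $0$ or at the ends of an open gap
are {\it virtual}.
\medskip

Let $g_n\neq\emptyset$. We write $e_n$ for the unique zero of $\dot\Delta$ in
$g_n$, and $\mu_n\in\overline{g_n}$ for the square root of the $n$-th Dirichlet
eigenvalue of \eqref{eq0} on $[0,1]$. Define $c_n,s_n$ by
\begin{equation}\label{cs}
\frac{E_n^-+E_n^+}2-\mu_n^2=\frac{|\gamma_n|}2c_n,\qquad
s_n=\sqrt{1-c_n^2}\,\sign\big(|\vp'(1,\mu_n)|-1\big).
\end{equation}
Finally, let $\|f\|_s=\int_0^s|f|\,dx$ and
$$
\wh q_0=\int_\R q\,dx,\qquad
\wh q_{cn}+i\wh q_{sn}=\int_\R q(x)e^{2\pi inx}dx,\qquad
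C_*=4\|q\|_t\,e^{\|p\|_1+\|p\|_t}.
$$

\begin{theorem}\label{T1}
i) The function $\xi$ continues analytically to $\cM$, and the function
$J=\Re\xi$ on $\sigma_M$ continues to an entire function.

ii) On every circle $g_n^c\ne\emptyset$ the number of states, counted with
multiplicity, is even.

iii) The domain $\{z\in\C_-:|z|>C_*e^{2t|\Im z|}\}$ contains no states.

iv) Let $g_n\ne\emptyset$ and $\pi n\ge3C_*$. Then $g_n^c$ carries exactly two
states $z_n^\pm$. They are simple, and
$e_n^-\le z_n^-<e_n<z_n^+\le e_n^+$. The state $z_n^\pm$ is bound, antibound or
virtual according as $(-1)^nJ(z_n^\pm)$ is positive, negative or zero.
As $n\to\infty$ along the open gaps,
\begin{equation}\label{asy}
\begin{aligned}
z_n^\pm&=e_n^\pm\mp\frac{2|\gamma_n|}{(4\pi n)^3}\big(I_n^\pm+O(1/n)\big)^2,\\
(-1)^nJ(z_n^\pm)&=\frac{|\gamma_n|}{(2\pi n)^2}\big(I_n^\pm+O(1/n)\big),
\qquad I_n^\pm=\mp\wh q_0-c_n\wh q_{cn}-s_n\wh q_{sn}.
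\end{aligned}
\end{equation}
In particular, for large $n$, the state $z_n^-$ is bound and $z_n^+$ is
antibound if $\wh q_0>0$, and the roles are exchanged if $\wh q_0<0$.
\end{theorem}

\noindent{\bf Remarks.}
1) This is Theorem 1.1 of Korotyaev \cite{K} with better constants. There
$p\in L^2(0,1)$, the forbidden domain is
$|z|>\max\{180e^{2\|p\|_1},C_0e^{2t|\Im z|}\}$, and the threshold is
$\pi n\ge\pi+C_0e^{t\pi/2}$, where $C_0=3C_*e^{\|q\|_t+\|p\|_t}$.

2) In \cite{K} the last term of $I_n^\pm$ is printed as $+s_n\wh q_{sn}$. With
the definition \eqref{cs}, which is the one given there, the correct sign is
minus. The printed formula becomes correct if $s_n$ is defined with
$\sign(1-|\vp'(1,\mu_n)|)$. The discrepancy arises as follows. Under the shift
$p\mapsto p(\cdot+\tau)$, the derivative of $\mu_n^2$ at $\tau=0$ equals
$(1-\vp'(1,\mu_n)^2)/\int_0^1\vp^2dx$. Hence the angle of $c_n+is_n$ decreases
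with $\tau$, whereas \cite{K} takes it to increase.

\begin{theorem}\label{T2}
If $[0,t]$ is the convex hull of the support of $q$, then the number of states
in $\{z\in\C_-:|z|\le r\}$, counted with multiplicity, is $2tr/\pi+o(r)$ as
$r\to\infty$.
\end{theorem}

\noindent{\bf Remark.} For $p,q\in L^2$ this is Theorem 1.3 of \cite{K}. The
other results of that paper (Corollary 1.2 and Theorem 1.4) are applications of
\eqref{asy}, and we do not repeat them.

\medskip
Eigenvalues in remote gaps were counted by Rofe-Beketov \cite{Rb} and Zheludev
\cite{Zh}. Gesztesy and Simon \cite{GS} later found a short operator proof of
Zheludev's theorem. Firsova \cite{F1,F2} developed scattering and resonance
theory for the pair $H,H_0$. For $p=0$, Theorem \ref{T2} is due to Zworski
\cite{Z}; see also Froese \cite{Fr} and Simon \cite{S}. An earlier version of
\cite{K} is \cite{K0}, and the half-line is treated in \cite{KS}.

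The proof in \cite{K} uses estimates of Jost solutions on the nonphysical
sheet, a priori estimates for the conformal map $k$, a theorem on the motion of
Dirichlet eigenvalues under shifts, and Froese's lemma of Paley--Wiener type.
None of these is needed here. We observe instead that, at a state, the two
Floquet solutions almost coincide on $[0,t]$ when $q$ is small compared with
$z$. In $\C_-$ this violates the balance of flux, and at $e_n$ it violates an
orthogonality relation. The two states of $H_0$ are therefore confined to the
two halves of the gap while $q$ is switched on.

Several ingredients are borrowed. The entire function $\xi(z)\xi(-z)$, the
parity argument and the use of Levinson's theorem come from \cite{K}, and
\eqref{xi} is a matrix form of a decomposition found there. Flux identities are
a classical way to bound resonances, see Harrell \cite{H}. For eigenvalue
comparison through the ground state see Kirsch and Simon \cite{KiS}. Bronski
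and Rapti \cite{BR} count defect eigenvalues by a different homotopy. Lemma
\ref{type} adapts Bennewitz's proof \cite{B} of the local Borg--Marchenko
theorem.

Section 2 deals with $H_0$. Section 3 expresses $\xi$ as a trace and compares
perturbed and unperturbed solutions. Section 4 locates the zeros of $\xi$, and
Section 5 completes the proofs. Lemma \ref{type} is used only for Theorem
\ref{T2}.

\section{The unperturbed operator $H_0$}

\noindent{\bf 2.1. Classical facts.} We use the following standard facts, see
\cite{E,F1,PT}.

The function $\Delta$ is even and entire. We have $\Delta^2<1$ on $\sigma_M$
and $(-1)^n\Delta>1$ on $g_n$. The zeros $e_n^\pm$ of $1-\Delta^2$ have total
multiplicity two, and $e_n^\pm=\pi n+O(1/n)$.

The quasimomentum is odd and analytic in $\cZ$ and real on $\sigma_M$. It
satisfies $\pm\Im k>0$ in $\C_\pm$ and $k=z+O(1/z)$ for $\Im z\ge1$. On
$g_n^\pm$ we have
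\begin{equation}\label{rim}
k=\pi n+iv,\qquad \pm v>0,\qquad i\sin k=(-1)^{n+1}\sinh v .
\end{equation}
Even entire functions and the function $\sin k$ are analytic on $\cM$.

Let $M$ be the shift $y\mapsto y(\cdot+1)$ on the space of solutions of
\eqref{eq0}. Then $\det M=1$, and $N=M-\Delta I$ has trace zero. If
$\sin k\ne0$, then $M$ has a basis of eigenvectors, the Floquet solutions
$\psi_\pm$, with $M\psi_\pm=e^{\pm ik}\psi_\pm$.

In the coordinates $(y,y'/z)$, the equation $-y''+Vy=z^2y$ is the system with
matrix $z\Omega+z^{-1}VL$, where
$\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$L=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$.
By Gronwall's inequality its propagator from $s$ to $x$ equals
\begin{equation}\label{prop}
e^{z(x-s)\Omega}+O\big(e^{|x-s||\Im z|}/|z|\big),\qquad |z|\ge1,
\end{equation}
uniformly for bounded $x,s$. We apply this to $V=p$ and $V=p+q$.

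\medskip\noindent{\bf 2.2. The ground state.}
Since the spectrum begins at $0$, there is a positive 1-periodic solution $u$
of $u''=pu$. Put $w=u'/u$ and $W=\|w\|_1$. Then $w'+w^2=p$ and
$\int_0^1w\,dx=0$.

\begin{lemma}\label{ground}
The following estimates hold:
$$
2W\le\|p\|_1,\qquad \tfrac52W\le\|p\|_1+1,\qquad
\max u^2\le e^W\min u^2,\qquad e_n^-\ge\pi ne^{-W/2}.
$$
\end{lemma}

\begin{proof}
Since $w$ is periodic and $w'\le|p|$, its range has length at most $\|p\|_1$.
Its mean is zero, so $\int_0^1w^2\le\|p\|_1^2/4$. Also
$\int_0^1w^2=\int_0^1p\le\|p\|_1$. Thus $\max\{2W,W^2\}\le\|p\|_1$, and the
first two estimates follow because $\frac52W\le1+\max\{2W,W^2\}$. The third
holds because the periodic function $\log u^2$ has variation $2W$ over a period.

For 2-periodic $y=u\chi$ we have
$\int_0^2(|y'|^2+p|y|^2)=\int_0^2u^2|\chi'|^2$. So the Rayleigh quotient of $y$
is at least $e^{-W}$ times the free quotient of $\chi$. The min-max principle
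gives $E_n^-\ge e^{-W}(\pi n)^2$.
\end{proof}

\noindent{\bf 2.3. Remote gaps.}
We parametrize an open gap by
$$
z=\tfrac12(e_n^-+e_n^+)+d\rho,\qquad d=\tfrac12|g_n|,\qquad \rho\in[-1,1].
$$

\begin{lemma}\label{gap}
As $n\to\infty$, the point $e_n$ corresponds to $\rho=O(1/n)$. Uniformly in
$\rho$, and in the coordinates $(y,y'/z)$ at $x=0$,
\begin{gather}
\Delta^2-1=d^2(1-\rho^2)(1+O(1/n)),\label{R}\\
(-1)^nN=d\begin{pmatrix}-s_n&c_n+\rho\\c_n-\rho&s_n\end{pmatrix}+O(d/n).
\label{N}
\end{gather}
\end{lemma}

\begin{proof}
Let $R=\Delta^2-1$. By \eqref{prop}, $M=e^{z\Omega}+O(1/n)$ for
$|z-\pi n|\le1$. Cauchy's estimates then give, on $\overline{g_n}$,
\begin{equation}\label{der}
\ddot R=-2+O(1/n),\qquad (-1)^n\dot N=\Omega+O(1/n).
\end{equation}
As $R$ vanishes at both ends of the gap, we obtain \eqref{R} and
$\dot R=-2d(\rho+O(1/n))$. The latter locates $e_n$.

Write
$(-1)^nN=\left(\begin{smallmatrix}-\beta&\alpha\\ \delta&\beta\end{smallmatrix}\right)$,
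so that $R=-\det N=\beta^2+\alpha\delta$. Consider the point $z=\mu_n$, with
parameter $\rho_n$. Factoring $E_n^\pm-\mu_n^2$ in \eqref{cs} gives
$1\pm c_n=(1\mp\rho_n)(1+O(1/n))$. At this point $M$ is triangular with
determinant one, so $\alpha=0$ and
$2\beta=|\vp'(1,\mu_n)|-|\vp'(1,\mu_n)|^{-1}$. Hence $\beta^2=R$ and \eqref{R}
give $\beta=d(s_n+O(1/n))$. Next, $\dot R=2\beta\dot\beta+\dot\alpha\delta$ and
\eqref{der} give $\delta=2d(c_n+O(1/n))$. This is \eqref{N} at $\mu_n$, and
\eqref{der} extends it to the whole gap.
\end{proof}

\section{The perturbed operator $H$}

\noindent{\bf 3.1. The function $\xi$ as a trace.}
Each solution $f$ of
\begin{equation}\label{eq1}
-f''+(p+q)f=z^2f
\end{equation}
agrees on $(-\infty,0]$ and on $[t,\infty)$ with solutions $y_-$ and $y_+$ of
\eqref{eq0}, respectively. We call them the {\it tails} of $f$ and regard them
as defined on all of $\R$. Define the linear map $T$ by $Ty_+=y_-$. In terms of
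Cauchy data at $0$,
$$
M=Y(1),\qquad T=\wt Y(t)^{-1}Y(t),
$$
where $Y,\wt Y$ are the fundamental matrices of \eqref{eq0}, \eqref{eq1} equal
to $I$ at $0$. In the coordinates $(y,y')$ both matrices are even and entire in
$z$, are real for real $z$, and have determinant one.

For $\sin k\ne0$ write $T\psi_+=a\psi_++b\psi_-$. The classical Jost--Pais
formula states that $D=a$ in $\C_+$; see \cite{F2}, or \cite[Theorem 3.2]{GM}
for general semi-separable kernels. In the basis $\psi_\pm$ the map
$N+i\sin k=M-e^{-ik}$ is $\operatorname{diag}(2i\sin k,0)$. Therefore
\begin{equation}\label{xi}
\xi=2ia\sin k=i\sin k\,\Tr T+J,\qquad J=\Tr(NT).
\end{equation}
This formula continues $\xi$ to $\cM$. The function $J$ is entire and equals
$\Re\xi$ on $\sigma_M$. Since $k$ is odd, the function
\begin{equation}\label{F}
F(z)=\xi(z)\xi(-z)=(1-\Delta^2)(\Tr T)^2+J^2
\end{equation}
is even, entire and real on $\R$.

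\begin{lemma}\label{zeros}
i) Let $\sin k(z)\ne0$. Then $\xi(z)=0$ if and only if \eqref{eq1} has a
solution whose tails $y_\pm$ are nonzero multiples of $\psi_\pm$.

ii) We have $\xi\ne0$ in $\C_+\setminus i\R$, and $F>0$ on $\sigma_M$.

iii) If $g_n\ne\emptyset$, the order of $F$ at $\zeta\in\overline{g_n}$ is the
total multiplicity of the states on $g_n^c$ lying over $\zeta$.
\end{lemma}

\begin{proof}
i) Both conditions mean that $a=0$.

ii) For $z\in\C_+$ the solution in i) is an eigenfunction of $H$, so $z^2$ is
real. On $\sigma_M$ we may take $\psi_-=\overline{\psi_+}$. Then
$|a|^2-|b|^2=\det T=1$, and $F=|\xi|^2>0$.

iii) Inside the gap, $F(z)=\xi(z+i0)\xi(z-i0)$. At an endpoint, $F(\zeta+s^2)$
is the product of the values of $\xi$ at the points with local coordinates $s$
and $-s$.
\end{proof}

\noindent{\bf 3.2. Comparison of the tails.}
Let $z\ne0$. To a solution $y$ of either equation we attach the vector
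$\by=(y,\eta)^{\top}$, where $\eta=(y'-wy)/z$. Since $w'+w^2=p$, equation
\eqref{eq1} becomes
\begin{equation}\label{sys}
\by'=\begin{pmatrix}w&z\\-z+q/z&-w\end{pmatrix}\by,
\end{equation}
and \eqref{eq0} becomes the same system with $q=0$. Put $\ell=\lceil t\rceil$ and
$$
\ve(z)=\frac{\|q\|_t}{|z|}\,e^{2\ell W+2t|\Im z|}.
$$

\begin{lemma}\label{tails}
Let $f\ne0$ solve \eqref{eq1} and have tails $y_\pm$.

i) On $[0,t]$ we have $|\by_+|^2+|\by_-|^2\ge2e^{-\ve(z)}|\bff|^2$.

ii) If $z$ and $f$ are real, the angle between $\by_+(x)$ and $\by_-(x)$ is at
most $\ve(z)$ for all $x\in[0,1]$.
\end{lemma}

\begin{proof}
Let $U(x,s)$ be the propagator of \eqref{sys} with $q=0$. The Hermitian part of
the matrix of that system has norm at most $|w|+|\Im z|$. So, for $s\in[0,t]$
and $x$ as in i) or ii), both $U(x,s)$ and its inverse have norm at most
$e^{\ell W+t|\Im z|}$.

Fix $x$ and consider the path $G(s)=U(x,s)\bff(s)$, $s\in[0,t]$. It runs from
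$\by_-(x)$ to $\by_+(x)$, and $G'=z^{-1}qULU^{-1}G$. Hence
$$
\int_0^t\frac{|G'|}{|G|}\,ds\le\ve(z).
$$
This integral bounds the variation of $\log|G|$ and, in the real case, of the
polar angle of $G$. The second bound is ii). In case i) the path passes through
$G(x)=\bff(x)$, so the first bound gives
$|\by_+(x)||\by_-(x)|\ge e^{-\ve(z)}|\bff(x)|^2$.
\end{proof}

\section{Properties of the function $\xi$}

\begin{lemma}\label{flux}
If $z\in\C_-$ and $\ve(z)<1/4$, then $\xi(z)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $\xi(z)=0$, and let $f$ be the solution from Lemma \ref{zeros} i).
Since $\Im k<0$, the vector $\by_+$ decays exponentially at $-\infty$, and
$\by_-$ does so at $+\infty$. Put
$$
A=\int_0^t|\bff|^2dx,\qquad
B=\int_{-\infty}^t|\by_+|^2dx+\int_0^\infty|\by_-|^2dx .
$$
Lemma \ref{tails} i) gives $B\ge2e^{-1/4}A\ge\frac32A>0$.

Every solution of \eqref{sys} satisfies the flux identity
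$$
\big(\Im(\bar y\eta)\big)'=|\Im z|\,\big(|\by|^2+q|y|^2/|z|^2\big).
$$
Integrate it for $f$ over $[0,t]$, and with $q=0$ for $y_+$ over $(-\infty,t]$
and for $y_-$ over $[0,\infty)$. The boundary terms match, and we obtain
\begin{equation}\label{bal}
B-A=|z|^{-2}\int_0^tq|f|^2dx .
\end{equation}

Next, $(y/u)'=z\eta/u$, so $\big|(|y/u|^2)'\big|\le|z||\by|^2/\min u^2$.
Fix $x\in[0,t]$. Integrate this bound along $f$ from $x$ to $0$, and then along
$y_-$ from $0$ to $+\infty$. Integrate it also along $f$ from $x$ to $t$, and
then along $y_+$ from $t$ to $-\infty$. Adding the results and using Lemma
\ref{ground}, we get $2|f(x)|^2\le|z|e^W(A+B)$. Now \eqref{bal} yields
$$
B-A\le\tfrac12\ve(z)(A+B)\le\tfrac18(A+B).
$$
Thus $B\le\frac97A$, which contradicts $B\ge\frac32A>0$.
\end{proof}

\begin{lemma}\label{two}
Let $n\ge1$ and $\ve(e_n^-)<1/4$. Then $F$ has exactly two zeros in
$[e_n^-,e_n^+]$, counted with multiplicity. If $g_n\ne\emptyset$, then
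$F(e_n)<0$, and $\Tr T>0$ on $\overline{g_n}$.
\end{lemma}

\begin{proof}
Let $F_\tau$ correspond to the potential $\tau q$, $\tau\in[0,1]$. Take a thin
closed rectangle around $[e_n^-,e_n^+]$ in which $\Re z>0$ and $\ve<1/4$, and
whose other real points lie in $\sigma_M$. By Lemmas \ref{zeros} ii) and
\ref{flux}, all zeros of $F_\tau$ in this rectangle lie in $[e_n^-,e_n^+]$.
By the argument principle their number does not depend on $\tau$. For
$F_0=4(1-\Delta^2)$ it is two.

Let $g_n\ne\emptyset$, and work on either rim. The multipliers $e^{\pm ik}$ are
real and distinct, so we may choose $\psi_\pm$ real and smooth in $z$ near
$e_n$. At $z=e_n$ we have $\dot k=0$, and therefore
$\det(\bpsi_-,\dot\bpsi_+)$ is 1-periodic in $x$. By \eqref{sys} with $q=0$,
its $x$-derivative is
$\det(\bpsi_-,\Omega\bpsi_+)=-\langle\bpsi_-,\bpsi_+\rangle$. Hence
$$
\int_0^1\langle\bpsi_-,\bpsi_+\rangle\,dx=0\qquad\text{at } z=e_n .
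$$
If $e_n+i0$ or $e_n-i0$ were a state for $\tau q$, then by Lemmas
\ref{zeros} i) and \ref{tails} ii) the integrand would have no zeros on
$[0,1]$. So $F_\tau(e_n)\ne0$ for all $\tau$. Since $F_0(e_n)<0$, we get
$F(e_n)<0$.

Finally, Lemma \ref{tails} ii) at $x=0$ shows that, in the coordinates
$(y,\eta)$, the map $T$ turns every real vector by an acute angle. So its
diagonal entries are positive.
\end{proof}

The last lemma uses the following fact \cite[Theorems 9 and 10]{dB}. For
functions $g\not\equiv0$ bounded and analytic in a half-plane $\Im z>h_0$, the
{\it mean type} $\limsup_{h\to\infty}h^{-1}\log|g(ih)|$ is finite, and the mean
type of a product is the sum of the mean types.

\begin{lemma}\label{type}
If $[0,t]$ is the convex hull of the support of $q$, then
$$
\limsup_{h\to\infty}h^{-1}\log|F(ih)|=2+2t .
$$
\end{lemma}

\begin{proof}
We work in a half-plane $\Im z>h_0$ with $h_0$ large, and normalize
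$\psi_\pm(0)=1$. Let $f_\pm$ be the solution of \eqref{eq1} with tail
$y_\pm=\psi_\pm$. Then
\begin{equation}\label{jost}
(y,y'/z)=e^{\pm izx}\big((1,\pm i)+O(1/z)\big)\qquad
\text{for } y=\psi_\pm,f_\pm,\quad x\in[0,t].
\end{equation}
Indeed, $\psi_\pm'(0)=(e^{\pm ik}-\vt(1))/\vp(1)=\pm iz+O(1)$, and we apply
\eqref{prop} forward from $0$ for the lower sign and backward from $\ell$ for
the upper sign. In particular $a=1+O(1/z)$ and $b=O(1/z)$.

We claim that $b$ has mean type zero. Otherwise $b(ih)=O(e^{-2\kappa h})$ for
some $\kappa\in(0,t)$. Let $\wt\vt,\wt\vp$ solve \eqref{eq1} with the initial
data of $\vt,\vp$. The solution $(f_+-bf_-)/a$ has the initial data of
$\psi_+$. So, for fixed $x\in[0,\kappa]$,
$$
\Phi(z):=\vt\wt\vp-\vp\wt\vt=\psi_+\wt\vp-\vp\,(f_+-bf_-)/a .
$$
By \eqref{prop} and \eqref{jost}, $\Phi(ih)=O(1/h)$. Also $\Phi$ is even,
entire, of exponential type and bounded on $\R$. The Phragm\'en--Lindel\"of
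principle in the four quadrants gives $\Phi\equiv0$. Thus
$\vp/\vt=\wt\vp/\wt\vt$ for small $x\ge0$. Differentiating in $x$, we get
$\vt^2=\wt\vt^2$. Hence $q=0$ near $0$, a contradiction.

In the basis $\psi_\pm$ write
$T=\left(\begin{smallmatrix}a&b_*\\b&a_*\end{smallmatrix}\right)$. Then
$$
F=4aa_*\sin^2k=4(1+bb_*)\sin^2k,\qquad
f_-=a\psi_--b_*\psi_+\quad\text{for } x\ge t .
$$
The second formula shows that, for the reflected potentials $p(t-x)$ and
$q(t-x)$, the role of $b$ is played by $\check b=-b_*\psi_+(t)/\psi_-(t)$.
So $\check b$ is bounded and has mean type zero, and the same holds for
$b\check b$. By \eqref{jost},
$$
F(ih)=4\sin^2k(ih)\,\big[1-(b\check b)(ih)\,e^{2th}(1+O(1/h))\big].
$$
Since $|2\sin k(ih)|\sim e^h$, the lemma follows.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
i) This was shown in \eqref{xi}.

ii) The function $F$ is positive on both sides of $\overline{g_n}$, so it has an
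even number of zeros there. Apply Lemma \ref{zeros} iii).

iii) By Lemma \ref{ground}, $2\ell W\le\ell\|p\|_1\le\|p\|_1+\|p\|_t$. Hence
$\ve(z)<1/4$ in the stated domain, and Lemma \ref{flux} applies.

iv) Lemma \ref{ground} and $\pi n\ge3C_*$ give
$$
\ve(e_n^-)\le\frac{\|q\|_t}{\pi n}\,e^{2(\ell-1)W+5W/2}
\le\frac{\|q\|_t}{\pi n}\,e^{\|p\|_t+\|p\|_1+1}\le\frac e{12}<\frac14 .
$$
By Lemma \ref{two}, $F$ has two zeros in $\overline{g_n}$, and
$F(e_n)<0\le F(e_n^\pm)$. So there is one simple zero on each side of $e_n$.
By Lemma \ref{zeros} iii) each corresponds to one simple state. At such a
state, \eqref{rim} and \eqref{xi} give $(-1)^nJ=\sinh v\,\Tr T$, with $v=0$ at
the endpoints. Since $\Tr T>0$, the sign of $(-1)^nJ$ is that of $v$. This
proves the criterion for the type of the state.

For the asymptotics we use the coordinates $(y,y'/z)$. Then
$(\wt Y^{-1}Y)'=-z^{-1}q\,\wt Y^{-1}LY$. By \eqref{prop}, both $Y$ and $\wt Y$
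equal $e^{\pi nx\Omega}+O(1/n)$ for $z\in\overline{g_n}$ and $x\in[0,t]$.
Therefore
$$
T=I-\frac1{2\pi n}
\begin{pmatrix}-\wh q_{sn}&\wh q_{cn}-\wh q_0\\
\wh q_{cn}+\wh q_0&\wh q_{sn}\end{pmatrix}+O(n^{-2}).
$$
As $\Tr N=0$, we have $J=\Tr(N(T-I))$. So \eqref{N} gives, on the whole gap,
\begin{equation}\label{J}
(-1)^nJ=\frac d{\pi n}\big(I_n(\rho)+O(1/n)\big),\qquad
I_n(\rho)=-\rho\wh q_0-c_n\wh q_{cn}-s_n\wh q_{sn}.
\end{equation}
At a state, $(\Delta^2-1)(\Tr T)^2=J^2$ by \eqref{F}. By \eqref{R} and
\eqref{J} this reads
$$
1-\rho^2=\frac{\big(I_n(\rho)+O(1/n)\big)^2}{(2\pi n)^2}.
$$
Since $z_n^-<e_n<z_n^+$ and $e_n$ corresponds to $\rho=O(1/n)$, the state
$z_n^\pm$ has $\rho=\pm1+O(n^{-2})$. Hence $I_n(\rho)=I_n^\pm+O(n^{-2})$ and
$$
|z_n^\pm-e_n^\pm|=\frac{d(1-\rho^2)}{1+|\rho|}
=\frac{d}{2(2\pi n)^2}\big(I_n^\pm+O(1/n)\big)^2 .
$$
Substituting $d=\frac{|\gamma_n|}{4\pi n}(1+O(1/n))$ here and in \eqref{J}, we
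obtain \eqref{asy}. The last assertion follows because
$\wh q_{cn},\wh q_{sn}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We use Levinson's theorem \cite[Chapter III]{Ko}: an entire function $g$ of
exponential type, bounded on $\R$, with
$\limsup_{h\to\infty}h^{-1}\log|g(\pm ih)|=\kappa$ for both signs, has
$2\kappa r/\pi+o(r)$ zeros in $|z|\le r$.

By \eqref{prop}, \eqref{F} and Lemma \ref{type}, it applies to the even
function $F$ with $\kappa=2+2t$. By Lemmas \ref{zeros} ii) and \ref{two}, the
number of real zeros in the disk is $4r/\pi+O(1)$. The remaining
$4tr/\pi+o(r)$ zeros are divided equally between $\C_+$ and $\C_-$.

In $\C_-$ the functions $F(z)=\xi(z)\xi(-z)$ and $\xi(z)$ have the same zeros,
with finitely many exceptions. Indeed, the zeros of $\xi$ in $\C_+$ lie on
$i\R_+$. They form a bounded set because $a(ih)\to1$, and hence a finite set
because they are zeros of $F$.
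\end{proof}

\begin{thebibliography}{KiS}

\bibitem[B]{B} C. Bennewitz, A proof of the local Borg--Marchenko theorem,
Comm. Math. Phys. 218 (2001), 131--132.

\bibitem[BR]{BR} J. C. Bronski, Z. Rapti, Dislocation defects and Diophantine
approximation, arXiv:0904.2582.

\bibitem[dB]{dB} L. de Branges, Hilbert Spaces of Entire Functions,
Prentice-Hall, 1968.

\bibitem[E]{E} M. S. P. Eastham, The Spectral Theory of Periodic Differential
Equations, Scottish Academic Press, 1973.

\bibitem[F1]{F1} N. E. Firsova, The Riemann surface of a quasiimpulse, and
scattering theory for a perturbed Hill operator, J. Soviet Math. 11 (1979), no. 3.

\bibitem[F2]{F2} N. E. Firsova, Resonances of a Hill operator, perturbed by an
exponentially decreasing additive potential, Math. Notes 36 (1984), 854--861.

\bibitem[Fr]{Fr} R. Froese, Asymptotic distribution of resonances in one
dimension, J. Differential Equations 137 (1997), 251--272.

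\bibitem[GM]{GM} F. Gesztesy, K. A. Makarov, (Modified) Fredholm determinants
for operators with matrix-valued semi-separable integral kernels revisited,
Integral Equations Operator Theory 47 (2003), 457--497.

\bibitem[GS]{GS} F. Gesztesy, B. Simon, A short proof of Zheludev's theorem,
Trans. Amer. Math. Soc. 335 (1993), 329--340.

\bibitem[H]{H} E. M. Harrell, General lower bounds for resonances in one
dimension, Comm. Math. Phys. 86 (1982), 221--225.

\bibitem[KiS]{KiS} W. Kirsch, B. Simon, Comparison theorems for the gap of
Schr\"odinger operators, J. Funct. Anal. 75 (1987), 396--410.

\bibitem[Ko]{Ko} P. Koosis, The Logarithmic Integral I, Cambridge University
Press, 1988.

\bibitem[K]{K} E. Korotyaev, Resonance theory for perturbed Hill operator,
arXiv:1107.2689.

\bibitem[K0]{K0} E. Korotyaev, 1D Schr\"odinger operator with periodic plus
compactly supported potentials, arXiv:0904.2871.

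\bibitem[KS]{KS} E. Korotyaev, K. M. Schmidt, On the resonances and eigenvalues
for a 1D half-crystal with localised impurity, arXiv:1107.2692.

\bibitem[PT]{PT} J. P\"oschel, E. Trubowitz, Inverse Spectral Theory, Academic
Press, 1987.

\bibitem[Rb]{Rb} F. S. Rofe-Beketov, A test for the finiteness of the number of
discrete levels introduced into the gaps of a continuous spectrum by
perturbations of a periodic potential, Soviet Math. Dokl. 5 (1964), 689--692.

\bibitem[S]{S} B. Simon, Resonances in one dimension and Fredholm determinants,
J. Funct. Anal. 178 (2000), 396--420.

\bibitem[Zh]{Zh} V. A. Zheludev, Eigenvalues of the perturbed Schr\"odinger
operator with a periodic potential, in: Topics in Mathematical Physics, vol. 2,
Consultants Bureau, 1968.

\bibitem[Z]{Z} M. Zworski, Distribution of poles for scattering on the real
line, J. Funct. Anal. 73 (1987), 277--296.

\end{thebibliography}

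\end{document}
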